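\documentclass[runningheads]{llncs}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newcommand{\N}{\mathcal{N}}
\newcommand{\Obj}{\mathcal{O}}

\title{Group Envy-freeness for Indivisible Goods\\ and Chores Needs Polynomially Many Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Group Envy-freeness Needs Polynomially Many Deletions}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible goods and chores among $n$ agents with additive utilities. An allocation is group envy-free up to $k$ items (GEF$k$) if no group gains by redividing the bundles of an equally large group, once each member may have $k$ items deleted. A constant $k$ suffices when all items are goods or all are chores. We prove that no constant suffices when the two are mixed: $\Omega(\sqrt n)$ deletions can be necessary. This holds even if every member of an objecting group must gain strictly and there is only one kind of good. Under the same requirement, $n+2$ deletions always suffice. For arbitrary additive chores, we also give a polynomial-time algorithm that computes a GEF3 allocation.
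\end{abstract}

\section{Introduction}

Two basic demands on a division of items are that nobody envies anybody else and that nothing is wasted. Group envy-freeness \citep{BTD92} expresses both in one condition. It forbids a group $S$ from improving its lot by redividing what an equally large group $T$ received. Singleton groups give envy-freeness, and the group of all agents gives Pareto-optimality.

With indivisible items the condition has to be relaxed. For goods, \citet{CFSV19} showed that it is enough to delete one item per agent. \citet{AR20} extended this relaxation, GEF1, to goods and chores. They gave algorithms for identical and for ternary symmetric utilities, and left existence for general additive utilities as their main question. The argument for goods uses the Nash social welfare, so behind their question lies a broader one: can any rule do for goods and chores what the Nash welfare does for goods?

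For individual envy, chores have turned out to be compatible with efficiency at the cost of a single item \citep{Mah26,BV25}. One might therefore expect a constant number of deletions to be enough for groups too. We show that it is not.

\paragraph{Contributions}
We define GEF$k$ and a weak version of it, in which every member of an objecting group must gain strictly. The weak version removes a degeneracy that has nothing to do with indivisibility (Example~\ref{ex:free}), so it is the appropriate target for an impossibility result.

Our main result (Theorem~\ref{thm:lower}) is that weakly GEF$k$ allocations can fail to exist whenever $1\le k\le\sqrt n/3500$. No choice of rule can therefore recover a constant guarantee. The construction has only $4k$ goods, all identical. It rests on a market for chores in which doing a little extra work, to pay for one good, makes the wage for that work collapse.

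We complement this with two positive results. A weakly GEF$(n+2)$ allocation always exists, whatever the number of items (Theorem~\ref{thm:upper}). With only chores, a GEF3 allocation can be computed in polynomial time for all additive utilities (Theorem~\ref{thm:alg}).

Thus the number of deletions needed for goods and chores is polynomial in $n$. We do not determine its exponent, which lies between $1/2$ and $1$. Three technical lemmas are sketched in the text and proved in full in the appendix.

\section{Related Work}

Envy between coalitions goes back to \citet{SV72}. \citet{BTD92} defined group envy-freeness for divisible resources, and \citet{Hus11} considered the version with strict improvements. For indivisible items, the closest works are those of \citet{CFSV19} and \citet{AR20}. \citet{AW20} studied a different group notion, with multiplicative relaxations.

\citet{BMSY17} developed the theory of competitive division for divisible goods and chores. For indivisible ones, \citet{ACIW22} defined envy-freeness up to one item (EF1). EF1 is compatible with Pareto-optimality for goods \citep{CKM19} and for chores \citep{Mah26}. For mixed items, \citet{BV25} obtained Pareto-optimality together with a relaxation in which each agent adds or removes one item. \citet{MS26} showed that EF1 is incompatible with fractional Pareto-optimality in that setting. These results concern individual envy. Our proof of Theorem~\ref{thm:upper} follows Mahara and Barman and Verma in applying a fixed-point theorem to welfare weights.

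For chores, combining EF1 with fractional Pareto-optimality is PPAD-complete, and hardness persists for any fixed number of deletions \citep{PPAD26}. Theorem~\ref{thm:alg} shows that the problem becomes tractable when efficiency is also measured up to a few items, even if envy between all equal-sized groups is excluded. The algorithm adapts the exterior point method of \citet{BCM22}. Treating the most expensive chores separately is inspired by earning-restricted markets \citep{GMQ25,Mur26}. Both positive results use the rounding method of \citet{ST93}.

\section{Preliminaries}

There is a set $\N$ of $n$ agents and a finite set $\Obj$ of items. Each agent $i$ has an additive utility function $u_i:2^{\Obj}\to\mathbb R$. An item is a good for $i$ if $u_i(o)\ge0$ and a chore for $i$ if $u_i(o)\le 0$.

An allocation $\pi$ partitions $\Obj$ into bundles $\pi_i$, $i\in\N$. We write $\pi_i^+$ and $\pi_i^-$ for the goods and chores in $\pi_i$, and $\pi_T=\bigcup_{j\in T}\pi_j$. The set of allocations of $O\subseteq\Obj$ to $S\subseteq\N$ is $\Pi(O,S)$. A fractional allocation is a matrix $x\ge0$ with $\sum_i x_{io}=1$ for every item $o$.

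Fix a fractional allocation $x$ and prices $p:\Obj\to\mathbb R$, extended additively to sets. Put $p^{\pm}(o)=\max\{\pm p(o),0\}$ and
\[
P_i^{\pm}=\sum_o x_{io}\,p^{\pm}(o),\qquad
\widehat P_i^{\pm}=P_i^{\pm}-\max\Big\{\sum_o z_o\,p^{\pm}(o)\ :\ 0\le z\le x_i,\ \sum_o z_o\le1\Big\}.
\]
So $\widehat P_i^{\pm}$ ignores the most expensive unit of mass of each sign. It is continuous in $(x,p)$.

\begin{lemma}\label{lem:round}
One can compute in polynomial time an allocation $\pi$, with $o\in\pi_i$ only if $x_{io}>0$, that has the following property for every agent $i$ and each sign. If $\gamma_1\ge\gamma_2\ge\cdots$ are the absolute prices of the items of that sign in $\pi_i$, then
\[
\sum_{h\ge1}\gamma_h\ge\widehat P_i^{\pm},\qquad
\sum_{h\ge2}\gamma_h\le P_i^{\pm},\qquad
\sum_{h\ge3}\gamma_h\le\widehat P_i^{\pm}.
\]
If the mass that $x_i$ puts on items of that sign is an integer, then $i$ receives exactly that many of them.
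\end{lemma}

\begin{proof}[Sketch]
Sort each agent's share by absolute price, cut it into slots of unit mass, and match items to slots.
\qed\end{proof}

\section{Group envy-freeness up to $k$ items}

A \emph{deviation} from $\pi$ is a triple $(S,T,\pi')$ with $S,T\subseteq\N$, $|S|=|T|\ge1$ and $\pi'\in\Pi(\pi_T,S)$. The groups may overlap. A \emph{$k$-deletion} for $i\in S$ is a set $O_i\subseteq\pi_i^-\cup\pi_i'^+$ with $|O_i|\le k$.

\begin{definition}[GEF$k$]
An allocation $\pi$ is GEF$k$ if every deviation admits $k$-deletions $(O_i)_{i\in S}$ such that $\langle u_i(\pi_i'\setminus O_i)\rangle_{i\in S}$ does not Pareto-dominate $\langle u_i(\pi_i\setminus O_i)\rangle_{i\in S}$.
\end{definition}

For $k=1$ this is the concept of \citet{AR20}. Pareto-dominance lets an agent join $S$ without gaining anything, and this causes a superficial failure.

\begin{example}\label{ex:free}
Take $m>6k$ items. Agents 1 and 2 value each at $1$, and agent 3 values each at $-1$. In a given allocation, say that agent 1 has at most $m/2$ items. Let $T$ be the owners of the two largest bundles and let $S=\{1,3\}$. Agent 1 takes all of $\pi_T$, which has at least $2m/3$ items, and gains even after $k$ deletions. Agent 3 takes nothing and does not lose. So no allocation is GEF$k$.
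\end{example}

The example would work equally well with divisible items. We exclude it by asking for strict gains.

\begin{definition}[Weak GEF$k$]
A deviation is a \emph{$k$-objection} if $u_i(\pi_i'\setminus O_i)>u_i(\pi_i\setminus O_i)$ for every $i\in S$ and every $k$-deletion $O_i$. An allocation is \emph{weakly GEF$k$} if it has no $k$-objection.
\end{definition}

GEF$k$ implies weak GEF$k$, and both become easier to satisfy as $k$ grows. Our impossibility result is for the weak concept, so it applies to both.

\section{The Spare Chores Algorithm}

In this section every item is a chore for every agent, and we write $c_i=-u_i$. After scaling, the costs are integers in $[0,C]$. The algorithm balances a market from which the $3n$ most expensive chores are withheld. It then uses these spare chores to cover the rounding errors.

A chore that costs some agent nothing is given to such an agent and has price $0$. Let $M$ be the set of remaining chores and $m=|M|$. If $m\le3n$, give each agent at most three of them. Deleting those leaves every agent with cost zero, so the allocation is GEF3. Assume now that $m>3n$, and let
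\[
X=\Big\{x\in\mathbb R_{\ge0}^{\N\times M}\ :\ \sum_i x_{io}\le1\ \text{ for all }o,\quad \sum_{i,o}x_{io}=m-3n\Big\}.
\]

\begin{lemma}\label{lem:weights}
One can compute in polynomial time weights $\lambda>0$ and a minimizer $x\in X$ of $\sum_i\lambda_ic_i(x_i)$ such that every load $\ell_i=\lambda_ic_i(x_i)$ is within $L/(2m)$ of the mean load $L$.
\end{lemma}

\begin{proof}[Sketch]
Alternately move along a ray to the efficient frontier of $X$ and aim the next ray at $(1/\lambda_i)_i$, where $\lambda$ is a supporting normal. Until the loads are nearly equal, the product of the agents' costs grows by a factor $1+\Omega(1/m^2)$.
\qed\end{proof}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{Additive costs that are positive on $M$, with $|M|>3n$}
\KwOut{A GEF3 allocation}
Compute $\lambda$ and $x$ by Lemma~\ref{lem:weights}, and set $p(o)=\min_i\lambda_ic_i(o)$\;
Give the mass that $x$ leaves unassigned to a dummy agent\;
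Round by Lemma~\ref{lem:round}, and let $Q_i$ be the bundle of agent $i$\;
Split the dummy's $3n$ chores arbitrarily into triples $F_i$, $i\in\N$\;
\Return $\pi_i=Q_i\cup F_i$ for all $i$\;
\caption{The Spare Chores Algorithm}
\end{algorithm}

\begin{theorem}\label{thm:alg}
For additive chores, the Spare Chores Algorithm computes a GEF3 allocation in polynomial time.
\end{theorem}

\begin{proof}
We count the zero-price chores of agent $i$ as part of $Q_i$. Let $\beta$ be the largest price of a chore that $x$ assigns at least in part. Since $x$ is a minimizer, $x_{io}>0$ implies $p(o)=\lambda_ic_i(o)$, and every chore in the dummy's share has price at least $\beta$. Also $L\le m\beta$, so $|\ell_i-L|\le\beta/2$.

Lemma~\ref{lem:round} gives $|p(Q_i)-\ell_i|\le\beta$. With $\theta=L+3\beta/2$, we get for all $i$ and $j$
\[
\lambda_ic_i(Q_i)=p(Q_i)\le\theta\le p(Q_j)+3\beta\le p(\pi_j).
\]

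Take a deviation $(S,T,\pi')$ and delete $O_i=F_i$. Suppose that $c_i(\pi_i'\setminus F_i)\le c_i(Q_i)$ for all $i\in S$, with one strict inequality. Since $p\le\lambda_ic_i$, we have $p(\pi_i'\setminus F_i)\le p(Q_i)$. For $i\in S\cap T$, this gives $p(\pi_i')\le p(\pi_i)$. For $i\in S\setminus T$, the set $\pi_i'$ avoids $F_i$, so $p(\pi_i')\le\theta$. One of these inequalities is strict. As $|S\setminus T|=|T\setminus S|$,
\[
p(\pi_T)<\sum_{i\in S\cap T}p(\pi_i)+|T\setminus S|\,\theta\le p(\pi_T),
\]
a contradiction.
\qed\end{proof}

\section{Existence with linearly many deletions}

We return to arbitrary additive utilities. The next lemma provides prices under which all bundles are equally expensive, up to two goods in one direction and two chores in the other.

\begin{lemma}\label{lem:fixed}
For every $\delta>0$ there are weights $\lambda>0$, a number $B$, an allocation $\pi$ and sets $G_i,D_i\subseteq\pi_i$ of size at most two with the following properties. Let $p(o)=\max_i\lambda_iu_i(o)$. Then $p(o)=\lambda_iu_i(o)$ for all $o\in\pi_i$, prices are positive on $G_i$ and negative on $D_i$, and
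\[
p(\pi_i\setminus G_i)\le B\le p(\pi_i\setminus D_i)+\delta\lambda_i\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
For $\lambda$ in the unit simplex, define $p$ as in the statement. Let $X(\lambda)$ be the set of fractional allocations in which $x_{io}>0$ implies $\lambda_iu_i(o)=p(o)$. For any fractional allocation $x$, put
\[
\sigma_i(\lambda,x)=\widehat P_i^+-\widehat P_i^-+\delta\lambda_i.
\]
Map $(\lambda,x)$ to the set of pairs $(\lambda',x')$ such that $x'\in X(\lambda)$ and $\lambda'$ is a point of the simplex supported on $\arg\min_i\sigma_i(\lambda,x)$. This map has nonempty convex values and a closed graph. By Kakutani's theorem, it has a fixed point $(\lambda,x)$.

Suppose that $\lambda_i=0$ for some $i$. Then no price is negative, and $i$ holds only items of price zero, so $\sigma_i=0$. Every $j$ with $\lambda_j>0$ has $\sigma_j\ge\delta\lambda_j>0$, which contradicts the choice of the support. Hence $\lambda>0$, and all $\sigma_i$ have a common value $B$.

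Round $x$ by Lemma~\ref{lem:round}. Let $G_i$ consist of the two items of $\pi_i$ with the largest positive prices, and $D_i$ of the two with the most negative prices, or of all such items if there are fewer. Then
\[
p(\pi_i\setminus G_i)\le\widehat P_i^+-\widehat P_i^-\le p(\pi_i\setminus D_i),
\]
and the middle term equals $B-\delta\lambda_i$.
\qed\end{proof}

\begin{theorem}\label{thm:upper}
Let $q$ be the number of items that some agent values positively. Every instance with additive utilities has a Pareto-optimal allocation that is weakly GEF$k$ for $k=2+\min\{n,q\}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fixed} with $\delta$ smaller than every positive difference $u_i(Y)-u_i(Y')$ between two bundles. The allocation maximizes $\sum_i\lambda_iu_i$, so it is Pareto-optimal.

Suppose that $(S,T,\pi')$ is a $k$-objection, and let $G=\bigcup_{j\in T\setminus S}G_j$. Since $|T\setminus S|\le n/2$, we have $|G|\le\min\{n,q\}$. Let $O_i=G\cap\pi_i'^+$ for $i\in S\cap T$, and $O_i=(G\cap\pi_i'^+)\cup D_i$ for $i\in S\setminus T$. In the second case $D_i$ is disjoint from $\pi_i'$. The items of $G$ left in $\pi_i'\setminus O_i$ are chores for $i$, so in both cases
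\[
p(\pi_i'\setminus G)\ge\lambda_iu_i(\pi_i'\setminus G)\ge\lambda_iu_i(\pi_i'\setminus O_i).
\]
For $i\in S\cap T$, the right side exceeds $\lambda_iu_i(\pi_i)=p(\pi_i)$. For $i\in S\setminus T$, it exceeds $\lambda_i(u_i(\pi_i\setminus D_i)+\delta)\ge B$. Summing over $S$ gives
\[
p(\pi_T\setminus G)>\sum_{i\in S\cap T}p(\pi_i)+|T\setminus S|\,B\ge p(\pi_T\setminus G),
\]
a contradiction.
\qed\end{proof}

The proof removes only two goods from each envied bundle. The bound is linear because a deviating group can hand all these goods to one member, who finances them by taking over chores. The next section shows that this effect is real.

\section{Non-existence with few deletions}

Fix $k\ge1$ and $n\ge12\cdot10^6k^2$. Let $r=\lfloor\sqrt{n/3}\rfloor$, so that
\[
r\ge2000k\qquad\text{and}\qquad 3r^2\le n\le4r^2 .
\]
We make no attempt to optimize the constants.

There are $r+1$ types of chores. We have $W=n-7r^2/4$ units of type $0$, and $r$ units of each type $j\in\{1,\dots,r\}$. Every unit is cut into $K$ equal items, where $K$ is a large multiple of $4$. The \emph{standard cost} of a unit is $1$ for type $0$ and $2$ for the other types.

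For each $j\ge1$, \emph{district} $j$ consists of $2r-1$ \emph{specialists}. They have standard costs except on type $j$. On that type, $r$ of them have unit cost $1$, and the others have the unit costs $1+\frac1r,1+\frac2r,\dots,2-\frac1r$, one each. One specialist of cost $1$ is the \emph{head} of the district. The remaining agents, at least $r^2$ of them, are \emph{workers} and have standard costs.

Finally, there are $q=4k$ identical goods. Heads value each at $100$, and all other agents at $0$.

\begin{center}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lcccc}
\toprule
Utility per unit & type $0$ & type $j$ & other types & good\\
\midrule
head of district $j$ & $-1$ & $-1$ & $-2$ & $100$\\
other specialists of district $j$ & $-1$ & $-1,\dots,-(2-\frac1r)$ & $-2$ & $0$\\
workers & $-1$ & $-2$ & $-2$ & $0$\\
\bottomrule
\end{tabular}
\end{center}

Here is the idea. Suppose that each agent has to earn about $1$. At a wage $w$ per unit, about $wr$ specialists want type $j$, and each does $1/w$ units. So about $r$ units get done \emph{at every wage between $1$ and $2$}. If the head takes a few extra units to pay for a good, the wage must fall all the way to $1$. Some head without goods will still have a high wage, and she can then afford to buy all the goods at once.

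We first pass to divisible chores. A \emph{division} $(x,y)$ distributes everything, giving agent $i$ an amount $x_{ij}\ge0$ of type $j$ and an integer number $y_i$ of goods. We write $c_{ij}$ for her unit costs, $c_i(x_i)$ for her total cost, $s(x_i)$ for the standard cost of her chores, and $V_i\in\{0,100\}$ for her value for a good. A division is \emph{blocked} if there are groups with $|S|=|T|\ge1$ and a reassignment $(x',y')$ of the holdings of $T$ to $S$ such that
\[
V_i\max\{y_i'-k,0\}-c_i(x_i')>V_iy_i-c_i(x_i)\qquad\text{for all }i\in S.
\]

\begin{lemma}\label{lem:limit}
If every division is blocked, then for all sufficiently large $K$ there is no weakly GEF$k$ allocation.
\end{lemma}

\begin{proof}[Sketch]
Deleting $k$ chores changes a utility by at most $2k/K$. So a limit of weakly GEF$k$ allocations is not blocked.
\qed\end{proof}

From now on, suppose that $(x,y)$ is not blocked. Call a head who holds a good a \emph{buyer}, and call every other agent \emph{ordinary}. There are at most $q$ buyers. The utility of an ordinary agent $i$ is $-c_i(x_i)$.

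\begin{lemma}\label{lem:basic}
All workers incur the same cost $B$, and $0<B\le13/12$. Moreover:
\begin{enumerate}
\item[(i)] every ordinary agent $i$ has $c_i(x_i)\le c_i(x_{i'})$ for all $i'$, and $c_i(x_i)\le B\le s(x_i)$;
\item[(ii)] every buyer $i$ has $c_i(x_i)\le100y_i+B$;
\item[(iii)] the total amount $Z$ of chores held by buyers is at most $408k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first inequality in (i) holds because $(\{i\},\{i'\})$ does not block. Applied to workers, it shows that they incur a common cost $B$ and that $s(x_{i'})\ge B$ for every agent $i'$. Hence $nB\le W+2r^2=n+r^2/4$, so $B\le13/12$.

A worker's chores cost at most $B$ to anybody. This gives the rest of (i), and also (ii), since a buyer cannot block by taking a worker's bundle. All unit costs are at least $1$, so (ii) gives $Z\le102q=408k$. As $Z<r$, ordinary agents hold some chores, and therefore $B>0$.
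\qed\end{proof}

Since $Z<r\le W$, every type is held in part by ordinary agents. Define the \emph{wage} $w_j$ as the largest unit cost $c_{ij}$ among ordinary agents with $x_{ij}>0$. Thus $w_0=1$, and $w_j\in\{1,1+\frac1r,\dots,2\}$ for $j\ge1$. The \emph{earning} of an ordinary agent is $e_i=\sum_jw_jx_{ij}$.

\begin{lemma}\label{lem:earn}
An ordinary specialist of district $j$ with $c_{ij}<w_j$ holds only chores of type $j$. Every ordinary agent satisfies
\[
(1-\tfrac1r)B\le e_i\le(1+\tfrac1r)B.
\]
If a specialist of district $j$ is ordinary and has $c_{ij}\ge w_j$, then $c_i(x_i)=e_i$.
\end{lemma}

\begin{proof}
Suppose that $c_{ij}<w_j$ and that $i$ holds some of another type $l$. Let $i'$ be an ordinary holder of type $j$ with $c_{i'j}=w_j$. Agent $i$ has the standard cost for type $l$, so $c_{i'l}\le c_{il}$. Choose small $\alpha,\eta>0$ with $c_{ij}\alpha<c_{il}\eta<w_j\alpha$. Let $i$ take $\alpha$ units of type $j$ from $i'$ in exchange for $\eta$ units of type $l$. Both gain strictly, so $S=T=\{i,i'\}$ blocks. This proves the first statement.

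If an ordinary agent holds a type for which she has the standard cost, then its wage equals that cost. We distinguish three cases for an ordinary agent $i$.

\emph{Case 1: $i$ is a worker, or a specialist who holds none of her own type.} Then $e_i=c_i(x_i)=s(x_i)$, and this equals $B$ by Lemma~\ref{lem:basic}(i).

\emph{Case 2: $i$ holds some of her own type $j$, and $c_{ij}=w_j$.} Then $e_i=c_i(x_i)\le B$. Let $i^+$ be the specialist of district $j$ with unit cost $w_j+\frac1r$, or a worker if that number is $2$. She is ordinary and holds no chores of type $j$, so her cost is $B$ by Case 1. She does not envy $i$, and $x_{ij}\le B$. Therefore
\[
B\le c_{i^+}(x_i)=e_i+x_{ij}/r\le e_i+B/r.
\]

\emph{Case 3: $i$ holds some of her own type $j$, and $c_{ij}<w_j$.} She holds no other chores, so $e_i=w_jx_{ij}$. If $w_j=2$, then $e_i=s(x_i)\ge B$. Otherwise some agent $i'$ of district $j$ falls under Case 2, and $e_i=c_{i'}(x_i)\ge c_{i'}(x_{i'})\ge(1-\frac1r)B$.

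For the upper bound, let $i^-$ be a specialist of district $j$, other than the head, with unit cost $w_j-\frac1r\ge1$. She too holds only type $j$. Since $i$ does not envy her,
\[
(w_j-\tfrac1r)\,x_{ij}\le(w_j-\tfrac1r)\,x_{i^-j}\le B.
\]
Hence $e_i\le(1+\frac1r)B$. The last statement of the lemma is covered by Cases 1 and 2.
\qed\end{proof}

Let $Z_j$ be the amount of type $j$ held by buyers. The next lemma expresses the sensitivity of the wages.

\begin{lemma}\label{lem:steep}
Let $j\ge1$. If $w_j<2$, then $r-Z_j\le(r+1)B$. If $w_j>1$, then $r-Z_j\ge(r-3)B$.
\end{lemma}

\begin{proof}
Ordinary agents earn $w_j(r-Z_j)$ in total from type $j$. If $w_j<2$, this is earned by some of the $w_jr$ specialists with unit cost at most $w_j$. So it is at most $w_jr(1+\frac1r)B$.

If $w_j>1$, then $w_jr-1$ specialists have unit cost below $w_j$, and all but at most one of them are ordinary. These earn only from type $j$. So the total is at least $(w_jr-2)(1-\frac1r)B\ge w_j(r-3)B$.
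\qed\end{proof}

\begin{lemma}\label{lem:level}
We have $B\ge1-2/r$. Every district with $w_j>1$ has $Z_j\le5$. Some district has an ordinary head and a wage of at least $3/2$.
\end{lemma}

\begin{proof}
Let $E$ be the total earning of the ordinary agents and let $\Sigma=\sum_{j\ge1}w_j$. Counting by types and by agents gives
\[
W+r\Sigma-2Z\le E\le W+r\Sigma,\qquad
(n-q)(1-\tfrac1r)B\le E\le n(1+\tfrac1r)B.
\]

Suppose that $B<(r-1)/(r+1)$. Then $E<n$. By Lemma~\ref{lem:steep}, every district with $Z_j\le1$ has wage $2$, so $\Sigma\ge2r-Z$. It follows that
\[
E\ge n+r^2/4-Z(r+2)>n,
\]
because $Z(r+2)\le408k(r+2)<500kr\le r^2/4$. This contradiction shows that $B\ge(r-1)/(r+1)\ge1-2/r$.

If $w_j>1$, Lemma~\ref{lem:steep} now gives $Z_j\le r-(r-3)(1-2/r)\le5$.

Finally, suppose that every district with an ordinary head has wage below $3/2$. Then $\Sigma\le3r/2+q/2$, so $E\le n-r^2/4+2kr$. On the other hand,
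\[
E\ge(n-q)(1-3/r)\ge n-12r-4k.
\]
These bounds are incompatible, since $r^2/4\ge500kr$.
\qed\end{proof}

We can now exhibit a blocking group.

\begin{theorem}\label{thm:lower}
For all $k\ge1$ and $n\ge12\cdot10^6k^2$, there is an instance with $n$ agents and additive utilities that has no weakly GEF$k$ allocation. The instance has $4k$ identical items that are goods for everyone, and all its other items are chores for everyone.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:limit}, it suffices to block the division $(x,y)$. Let $a$ be an ordinary head whose district $j^*$ has $w_{j^*}\ge3/2$. Let $T_0$ be the set of all agents who hold goods, so $1\le|T_0|\le q$.

We group the chores of $T_0$ into at most $2q$ \emph{lots}, each intended for one kind of \emph{helper}. Consider $i\in T_0$.
\begin{itemize}
\item Suppose that $i$ is a buyer whose district $j$ has $w_j=1$. Her chores of type $j$ form a lot for the $r-1$ other specialists of unit cost $1$ in that district. Her remaining chores form a lot for workers. The total cost to these helpers is $c_i(x_i)\le100y_i+B$.
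\item Suppose that $i$ is a buyer whose district $j$ has $w_j>1$. All her chores form a lot for workers. By Lemma~\ref{lem:level}, it costs $s(x_i)=c_i(x_i)+x_{ij}\le100y_i+B+5$.
\item Suppose that $i$ is ordinary. All her chores form a lot for workers, which costs $s(x_i)\le2c_i(x_i)\le2B$.
\end{itemize}
In each case the cost is at most $107y_i$, so all lots together cost at most $107q$.

Split each lot into as few portions as possible, each of cost at most $0.99B$. The number of portions is at most
\[
\tau=\Big\lfloor\frac{107q}{0.99B}\Big\rfloor+2q\le111q=444k,
\]
where we used $B\ge0.999$. Since $\tau\le r-1$, the portions can be given to distinct helpers of the intended kinds. No helper is a head. By Lemma~\ref{lem:earn}, each helper currently incurs a cost of at least $(1-\frac1r)B>0.99B$. So each helper gains strictly.

Next choose a set $T_1$ of $\tau$ specialists of unit cost $1$ in district $j^*$, none of them in $T_0$. This is possible because $\tau\le r-q$. By Lemma~\ref{lem:earn}, each of them holds only chores of type $j^*$, in an amount of at most $(1+\frac1r)B/w_{j^*}\le0.67B$.

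Let $T=T_0\cup T_1$. Let $S$ consist of $a$, the helpers, and enough further workers to make $|S|=|T|$. This is possible because $|T|\ge\tau+1$. The further workers receive nothing, so they gain strictly. Agent $a$ receives all $q$ goods and all the chores of $T_1$. These chores cost her at most
\[
0.67B\tau\le\frac{0.67\cdot107}{0.99}\,q+0.67\cdot\frac{13}{12}\cdot2q<74q.
\]
After $k$ deletions, her goods are still worth $100(q-k)=75q$. Her new utility is therefore positive, while her current utility is at most zero. Hence $(S,T)$ blocks.
\qed\end{proof}

Let $k^*(n)$ be the least $k\ge1$ such that every additive instance with $n$ agents has a weakly GEF$k$ allocation. Theorems~\ref{thm:upper} and~\ref{thm:lower} give the following.

\begin{corollary}
For every $n$, we have $\sqrt n/3500<k^*(n)\le n+2$.
\end{corollary}

\section{Conclusions}

For goods alone and for chores alone, group envy-freeness can be achieved up to a constant number of items, and for chores this takes only polynomial time. When the two are mixed, the number of deletions must grow polynomially with the number of agents. In our construction a quarter of all the goods can be deleted without restoring fairness.

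The proof of Theorem~\ref{thm:upper} also suggests a remedy. A constant suffices if two goods are withdrawn from each envied bundle before it is redivided, and each objecting agent may disregard two of her chores. With goods and chores, it therefore matters greatly whether deletions are charged to the envied bundles or to their recipients.

The main question we leave open is the order of $k^*(n)$. Our construction needs $\Theta(k)$ districts of $\Theta(k)$ agents each, and we conjecture that $\sqrt n$ is the true order. It would also be interesting to know whether GEF1 allocations of chores can be computed in polynomial time.

\appendix
\section{Omitted proofs}

\subsection{Proof of Lemma \ref{lem:round}}

Give each item of price zero to any agent who has a share of it. For each agent and sign, list her shares of the items of that sign by decreasing absolute price. Cut the list into consecutive slots of mass one, the last of which may be incomplete.

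This defines a fractional matching of items to slots. It covers every item of nonzero price and every complete slot. By integrality of the bipartite matching polytope, there is an integral matching on the same edges with the same properties, and it can be found in polynomial time. Each agent receives the items matched to her slots. This proves the statements about the support and about integer masses.

Let $\Gamma_h$ be the total absolute price in slot $h$, weighted by mass. Then $P_i^\pm=\sum_{h\ge1}\Gamma_h$ and $\widehat P_i^\pm=\sum_{h\ge2}\Gamma_h$. Let $\gamma_h$ be the absolute price of the item matched to slot $h$, or $0$ if there is none. These numbers are non-increasing.

If slot $h+1$ is nonempty, then slot $h$ is complete, and each of its items is at least as expensive as each item in slot $h+1$. Hence $\gamma_h\ge\Gamma_{h+1}$ and $\gamma_{h+1}\le\Gamma_h$. Summing gives the three inequalities.\qed

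\subsection{Proof of Lemma \ref{lem:weights}}

For a positive vector $b$, consider the linear program
\[
\min\{\rho\ :\ x\in X,\ c_i(x_i)\le\rho b_i\text{ for all }i\}.
\]
Its value $\rho$ is positive because $m>3n$. By duality there is $\lambda\ge0$ with $\sum_i\lambda_ib_i=1$ and $\min_{x\in X}\sum_i\lambda_ic_i(x_i)=\rho$. No $\lambda_i$ is zero, since otherwise giving the whole mass to $i$ would make this minimum zero.

By complementary slackness, an optimal $x$ attains this minimum and has $d_i:=c_i(x_i)=\rho b_i>0$ for all $i$. Every agent $i$ thus holds part of some chore $o$, and $\lambda_ic_i(o)\le\lambda_jc_j(o)$ for all $j$. So $\lambda_i/\lambda_j\le C$ for all $i$ and $j$.

Start with $b=(1,\dots,1)$ and put $\varepsilon=1/(2m)$. Solve the program, and stop if every $z_i=\lambda_id_i/L$ lies in $[1-\varepsilon,1+\varepsilon]$. Otherwise repeat with
\[
b_i'=\lfloor R\lambda_{\max}/\lambda_i\rfloor,\qquad\text{where }R=100nm^2 .
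\]
These are integers in $[R,RC]$, so every program has polynomial size.

Let $d'=\rho'b'$ be the next cost vector. Since $x$ minimizes the $\lambda$-weighted cost,
\[
nL\le\sum_i\lambda_id_i'\le\rho'nR\lambda_{\max}.
\]
Hence $d_i'\ge(1-1/R)L/\lambda_i=(1-1/R)\,d_i/z_i$. Using $\sum_iz_i=n$, we obtain
\[
\sum_i\ln\frac{d_i'}{d_i}\ \ge\ \sum_i(z_i-1-\ln z_i)-\frac{2n}{R}\ \ge\ \frac{\varepsilon^2}{3}-\frac{2n}{R}\ \ge\ \frac1{16m^2}.
\]
The middle step holds because every term is nonnegative, and a term with $|z_i-1|>\varepsilon$ is at least $\varepsilon^2/3$.

Initially every $d_i$ is at least $1/n$, and $d_i\le mC$ always holds. So the procedure stops after $O(nm^2\log(nmC))$ rounds.\qed

\subsection{Proof of Lemma \ref{lem:limit}}

Suppose that weakly GEF$k$ allocations $\pi^K$ exist for infinitely many $K$. Each defines a division. Along a subsequence, the numbers of goods are constant and the amounts of chores converge. Let $(x,y)$ be the limit, and let $(S,T,x',y')$ block it.

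For each $K$, distribute the goods of $\pi^K_T$ among $S$ according to $y'$. The total amount of each type of chore in $\pi^K_T$ converges to the total in $x'$, and the size of an item tends to zero. So these chores can be distributed in such a way that the amounts received converge to $x'$. Call the resulting reallocation $\pi'^K$.

A $k$-deletion raises $u_i(\pi_i^K)$ by at most $2k/K$. It lowers $u_i(\pi_i'^K)$ by at most $V_i\min\{k,y_i'\}$. The blocking inequalities are strict, so $(S,T,\pi'^K)$ is a $k$-objection for all large $K$ in the subsequence. This is a contradiction.\qed

\end{document}
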